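\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Hilb}{Hilb}

\begin{document}
\title{Schubert bases for the coinvariant rings of complex reflection groups.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a total order on a complex reflection group, let $\inv(w)$ be the number of reflections $s$ with $sw<w$. For every group $G(r,p,n)$ and for $30$ of the $34$ exceptional groups, we construct an order for which the generating function of $\inv$ is the Hilbert series of the coinvariant ring. Such an order yields a Schubert basis of the ordinary and equivariant coinvariant rings, and a Bruhat order whose Schubert varieties are Cohen--Macaulay. For an arbitrary complex reflection group, we characterize these orders by equality in a lower bound for the variance of $\inv$, and by a condition in rank two. Existence is left open for $G_{16}$, $G_{32}$, $G_{33}$ and $G_{34}$.
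\end{abstract}

\maketitle

\section{Introduction.}

This paper extends three structures from Coxeter groups to complex reflection groups: the length function, the Bruhat order, and the Schubert basis of the coinvariant ring. The main point is that the extension reaches the exceptional groups, with four cases left undecided.

For a finite Coxeter group $W$ with degrees $d_1,\dots,d_n$ one has
\begin{equation} \label{classical}
\sum_{w \in W} t^{l(w)}=\prod_{i=1}^n \frac{1-t^{d_i}}{1-t}.
\end{equation}
The right hand side is the Hilbert series of the coinvariant ring, and the left hand side counts its Schubert basis by degree \cite{BGG,Hil}. Only the right hand side has an evident meaning for a complex reflection group. It is an old problem to supply the left hand side, together with a basis that explains it.

For $G(r,1,n)$ there are the length function of Bremke and Malle \cite{BrMa}, the Demazure operator bases of Rampetas and Shoji \cite{RaSh}, the Schubert calculus proposed by Totaro \cite{Tot}, and the equivariant basis of Ortiz \cite{Ort}. We claim nothing new about existence for that family. Rampetas \cite{Ram} studied Demazure operators for $G(r,r,n)$. A second line of work replaces length by a major index. It gives descent bases for all $G(r,p,n)$ \cite{ABR,BaBi}, which Griffeth \cite{Gri} refined to bases of Jack polynomials. Griffeth singles out the exceptional groups as the case where problems of this kind appear intractable. For arbitrary $W$, McDaniel \cite{McD} described the equivariant coinvariant ring by local conditions along the reflecting hyperplanes. We know of no earlier construction of Schubert bases for the non-real exceptional groups.

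We give up generators and reduced words. In a Coxeter group, $l(w)$ is the number of reflections $s$ for which $sw$ precedes $w$, and this count makes sense for any total order on any reflection group. We call the order \emph{Mahonian} if the count satisfies \eqref{classical}. Our main result, Theorem \ref{main theorem}, says that a Mahonian order exists for every complex reflection group with no factor $G_{16}$, $G_{32}$, $G_{33}$ or $G_{34}$. Theorem \ref{criterion}, which holds for all groups and does not use the classification, says that an order is Mahonian exactly when it supports a triangular basis of the equivariant coinvariant ring with the same leading terms as the classical Schubert basis. It also shows that this can be tested on cosets of parabolic subgroups of rank two, or by computing a single variance. Most of our basis elements are given by explicit products (Proposition \ref{multipartite}).

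Several ideas are adapted from other settings. Comparing Hilbert series with the indices of an oriented graph comes from the work of Guillemin and Zara \cite{GuZa}, and building classes along a fibration of graphs from \cite{GSZ}. Recognizing good orientations by a minimum principle, and by their behavior in dimension two, parallels results of Kalai \cite{Kal} and of Joswig, Kaibel and K\"orner \cite{JKK} on simple polytopes.

We fall short of a complete solution, since we can neither construct nor rule out a Mahonian order for the four groups named above. The existence proof uses the Shephard--Todd classification, and our orders depend on choices.

\section{Preliminaries and notation} \label{Prelims}

Let $W \subseteq GL(\hh)$ be a complex reflection group, where $\dim \hh=n$, and let $T$ be its set of reflections. Their fixed hyperplanes are the \emph{mirrors}. We use \cite{LeTa} as a reference for the following facts. The ring $S=S(\hh^*)$ is free over $S^W$, which is a polynomial ring with generators of degrees $d_1,\dots,d_n$. We have $|W|=\prod d_i$ and $N_W:=|T|=\sum (d_i-1)$. The \emph{coinvariant ring} $S/I$, where $I=S^W_+S$, has Hilbert series
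\begin{equation*}
P_W(t)=\prod_{i=1}^n [d_i]_t, \qquad \text{where} \quad [d]_t=1+t+\dots+t^{d-1}.
\end{equation*}
The probability distribution with generating function $P_W(t)/|W|$ has mean $N_W/2$ and variance
\begin{equation*}
\sigma_W^2=\frac{1}{12} \sum_{i=1}^n (d_i^2-1).
\end{equation*}
The same notation applies to reflection subgroups of $W$, acting on $\hh$. By Steinberg's theorem, the pointwise stabilizer $W_X$ of a subspace $X$ is generated by reflections. Such subgroups are called \emph{parabolic}. In particular, the fixed space of any element of $W$ is an intersection of mirrors.

For each mirror $H$ choose a linear form $\alpha_H$ with kernel $H$, and put $\alpha_s=\alpha_H$ for each reflection $s$ in the cyclic group $W_H$. Then
\begin{equation} \label{local form}
S=S_H[\alpha_H] \quad \text{and} \quad u\alpha_H=\chi_H(u) \alpha_H \quad \text{for $u \in W_H$},
\end{equation}
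where $S_H$ is generated by the linear forms fixed by $W_H$, and $\chi_H$ is a faithful character.

The \emph{equivariant coinvariant ring} is $Z=S \otimes_{S^W} S$. We regard it as an $S$-module through the left factor. It is graded and free, with $\Hilb(Z)=P_W(t)/(1-t)^n$ and $Z/S_+Z=S/I$. For $z=\sum f_i \otimes g_i$ and $w \in W$ put
\begin{equation*}
z(w)=\sum f_i \, w(g_i) \in S.
\end{equation*}
This is the restriction of $z$ to the graph $\Gamma_w=\{(p,w^{-1}p) \ | \ p \in \hh\}$. If $K$ is the fraction field of $S$, these maps identify $K \otimes_S Z=K \otimes_{K^W} K$ with $\prod_{w \in W} K$. Since $Z$ is free, $z$ is therefore determined by its values $z(w)$. When $W$ is a Weyl group, $Z$ is the equivariant cohomology of the flag variety and the values $z(w)$ are the restrictions to the fixed points.

Now let $<$ be a total order on $W$, and define
\begin{equation*}
\Inv(w)=\{s \in T \ | \ sw<w\}, \qquad \inv(w)=|\Inv(w)|, \qquad \pi_w=\prod_{s \in \Inv(w)} \alpha_s.
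\end{equation*}
The order is \emph{Mahonian} if $\sum_{w \in W} t^{\inv(w)}=P_W(t)$. A \emph{Schubert class} for $w$ is a homogeneous element $\xi_w \in Z$ such that
\begin{equation} \label{schubert def}
\xi_w(v)=0 \quad \text{for $v<w$}, \qquad \text{and} \qquad \xi_w(w)=\pi_w.
\end{equation}
For Weyl groups, these conditions are satisfied by the classes of Kostant and Kumar \cite{KoKu}. If $U$ is a reflection subgroup, we say that $<$ is \emph{Mahonian on the coset} $Uw$ if the order on $U$ obtained from the bijection $u \mapsto uw$ is Mahonian.

\section{The equivariant coinvariant ring of a complex reflection group}

In this section $W$ and the total order $<$ are arbitrary. We first show that the leading term in \eqref{schubert def} is as small as possible.

\begin{lemma} \label{divisibility}
If $z \in Z$ satisfies $z(sw)=0$ for all $s \in \Inv(w)$, then $\pi_w$ divides $z(w)$.
\end{lemma}
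\begin{proof}
Fix a mirror $H$ and write $z=\sum f_i \otimes g_i$. Expanding each $w(g_i)$ as in \eqref{local form} gives a polynomial $p(X) \in S[X]$ with $z(uw)=p(\chi_H(u) \alpha_H)$ for all $u \in W_H$. For $s \in \Inv(w) \cap W_H$, the elements $\chi_H(s) \alpha_H$ are distinct roots of $p$. Hence $p(X)$ is divisible by $\prod_s (X-\chi_H(s)\alpha_H)$, and $z(w)=p(\alpha_H)$ is divisible by $\alpha_H^{|\Inv(w) \cap W_H|}$. The forms $\alpha_H$ are pairwise coprime, so the lemma follows.
\end{proof}

\begin{theorem} \label{criterion}
For every total order on a complex reflection group $W$,
\begin{equation} \label{variance bound}
\frac{1}{|W|} \sum_{w \in W} \left(\inv(w)-\frac{N_W}{2}\right)^2 \geq \sigma_W^2.
\end{equation}
Moreover, the following conditions are equivalent.
\begin{enumerate}
\item[(a)] The order is Mahonian.
\item[(b)] Every $w \in W$ has a Schubert class.
\item[(c)] For every $w \in W$, the variety $\bigcup_{v \leq w} \Gamma_v$ is Cohen--Macaulay.
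\item[(d)] Equality holds in \eqref{variance bound}.
\item[(e)] The order is Mahonian on $W_Xw$ for every $w \in W$ and every intersection of mirrors $X$ of codimension two.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $Z_{\geq w}$ be the ideal of elements vanishing at all $v<w$, and let $Z_{>w}$ be the ideal of elements vanishing at all $v \leq w$. By Lemma \ref{divisibility}, evaluation at $w$ gives an isomorphism
\begin{equation*}
Z_{\geq w}/Z_{>w} \simeq \pi_w J_w
\end{equation*}
for some homogeneous ideal $J_w \subseteq S$. Condition (b) says that $J_w=S$ for all $w$. Put $F(t)=\sum_w t^{\inv(w)}$. Adding the Hilbert series of the subquotients gives
\begin{equation} \label{defect}
F(t)-P_W(t)=(1-t)^n \sum_{w \in W} t^{\inv(w)} \Hilb(S/J_w).
\end{equation}
This proves that (a) and (b) are equivalent. Clearly (a) implies (d).

Suppose that (b) fails, and let $c$ be the least height of a proper ideal $J_w$. Then the right hand side of \eqref{defect} is $(1-t)^c Q(t)$, with $Q(1)>0$. Exactly one of the conditions $s \in \Inv(w)$ and $s^{-1} \in \Inv(sw)$ holds, so $\inv$ has mean $N_W/2$. Thus $F$ and $P_W$ have the same value and the same derivative at $t=1$, and therefore $c \geq 2$.

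We claim that $c=2$. Assume that $c \geq 3$, and localize at a prime $\pp$ of height $c$ containing some $J_w$. The ring $R=S_\pp$ is regular of dimension $c$, and each $R/J_vR$ has finite length. The local cohomology of $J_vR$ at the maximal ideal is therefore
\begin{equation*}
H^0(J_vR)=0, \qquad H^1(J_vR) \simeq R/J_vR, \qquad H^2(J_vR)=0.
\end{equation*}
By descending induction on $v$, the long exact sequences show that $H^0$ and $H^2$ vanish on $(Z_{\geq v})_\pp$, and that $H^1$ has length $\sum_{u \geq v} \operatorname{length}(R/J_uR)$. In particular $H^1(Z_\pp) \neq 0$. This is impossible, because $Z_\pp$ is free over $R$.

So $c=2$, and $F''(1)-P_W''(1)=2Q(1)>0$. Hence \eqref{variance bound} holds strictly whenever (b) fails. This proves \eqref{variance bound} in general, and shows that (d) implies (b).

The coordinate ring of the variety in (c) is $Z/Z_{>w}$. It is a finite graded $S$-module of dimension $n$, so it is Cohen--Macaulay exactly when it is free. Thus (b) implies (c). Conversely, if (c) holds, then $\pi_wJ_w$ is the kernel of a surjection of graded free modules, so $J_w$ is principal. As a proper $J_w$ has height at least two, (b) follows.

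It remains to compare (d) and (e). Let $U$ be $W$ or one of the groups $W_X$ in (e). For a coset $C=Uw$ put
\begin{equation*}
D(C)=\sum_{v \in C} \left(|\Inv(v) \cap U|-\frac{N_U}{2}\right)^2-|C| \sigma_U^2.
\end{equation*}
By what we have proved, applied to $U$, we have $D(C) \geq 0$, with equality exactly when the order is Mahonian on $C$. It therefore suffices to show that
\begin{equation} \label{additivity}
D(W)=\sum_X \sum_{C \in W_X \backslash W} D(C).
\end{equation}
Put $\epsilon_H(v)=|\Inv(v) \cap W_H|-N_{W_H}/2$. Every order on the cyclic group $W_H$ is Mahonian, so $\sum_{v \in C} \epsilon_H(v)^2=|C|\sigma^2_{W_H}$ for each mirror $H$ of $U$. Hence
\begin{equation*}
D(C)=\sum_{v \in C} \sum_{H \neq H'} \epsilon_H(v) \epsilon_{H'}(v)-|C| \tau_U, \qquad \text{where} \quad \tau_U=\sigma_U^2-\sum_H \sigma_{W_H}^2
\end{equation*}
and $H,H'$ run over the mirrors of $U$. Two distinct mirrors contain exactly one $X$. So \eqref{additivity} reduces to the identity $\tau_W=\sum_X \tau_{W_X}$.

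To prove this identity, put $t=e^x$ and use Molien's formula
\begin{equation*}
M_U:=\frac{|U|}{P_U(t)}=\sum_{u \in U} \frac{(1-t)^n}{\det(1-tu)}.
\end{equation*}
The term of $u$ vanishes at $x=0$ to order equal to the codimension of the fixed space of $u$. Let $r_U$ be the sum of the terms of order two, and put $m_H=M_{W_H}-1$. Then $M_U \equiv 1+\sum_H m_H+r_U$ modulo $x^3$. Also $\log M_U \equiv -N_Ux/2-\sigma_U^2x^2/2$. Consequently
\begin{equation*}
-\frac{\tau_U x^2}{2} \equiv \log M_U-\sum_H \log M_{W_H} \equiv r_U-\sum_{\{H,H'\}} m_H m_{H'} \pmod{x^3}.
\end{equation*}
The last expression for $U=W$ is the sum over $X$ of the same expressions for $U=W_X$. This completes the proof.
\end{proof}

Define the \emph{Bruhat order} $\preceq$ attached to $<$ to be the partial order generated by the relations $sw \prec w$ for $s \in \Inv(w)$. Write $S_w$ for the $S$-bimodule $\CC[\Gamma_w]$.

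\begin{corollary} \label{package}
Suppose that the order is Mahonian.
\begin{enumerate}
\item[(a)] Any family of Schubert classes $(\xi_w)_{w \in W}$ is an $S$-basis of $Z$, and its image is a basis of $S/I$, with $\deg \xi_w=\inv(w)$. The bimodule $Z$ has a filtration with subquotients $S_w(-\inv(w))$, one for each $w \in W$.
\item[(b)] The classes may be chosen so that $\xi_w(v)=0$ unless $v \succeq w$.
\item[(c)] For every non-empty lower ideal $A$ of the Bruhat order, the variety $\bigcup_{v \in A} \Gamma_v$ is Cohen--Macaulay, with Hilbert series $(1-t)^{-n}\sum_{v \in A} t^{\inv(v)}$.
\item[(d)] The opposite order is Mahonian. The Poincar\'e dual basis of $(\xi_w)$ consists, up to scalars, of Schubert classes for the opposite order.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (a) follows from the filtration by the ideals $Z_{\geq w}$.

Every linear extension of $\preceq$ has the same inversion sets as $<$, and so is Mahonian. For (b), apply Theorem \ref{criterion} to an extension that lists the elements $v \not\succeq w$ first and $w$ next. For (c), apply it to an extension that lists $A$ first.

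Reversing the order replaces $\Inv(w)$ by its complement in $T$, and $P_W$ is palindromic. So the opposite order is Mahonian, and has Schubert classes $\xi^w$. Put $\pi=\prod_{s \in T} \alpha_s$. The Poincar\'e pairing on $Z$ is $(z,z') \mapsto \int zz'$, where $\int z=\sum_w z(w)/w(\pi)$. It takes values in $S$, because $\pi$ is a semi-invariant that divides every polynomial with the same character. Now $\int \xi_w \xi^v=0$ if $v<w$, while $\int \xi_w \xi^w=\pi/w(\pi)$ is a non-zero constant. Inverting this triangular matrix proves (d).
\end{proof}

We will construct Mahonian orders by passing from a reflection subgroup to the whole group.

\section{Reflection subgroups and their coset graphs}

Let $U \subseteq W$ be a reflection subgroup. For distinct cosets $x,y \in W/U$ put
\begin{equation*}
m(x,y)=|\{s \in T \ | \ sx=y\}|.
\end{equation*}
This is symmetric in $x$ and $y$, and defines the weighted \emph{coset graph} of $W/U$. Each coset is fixed by exactly $N_U$ reflections, so the total weight at each vertex is $N_W-N_U$. Given a total order on $W/U$, put $\inv(x)=\sum_{y<x} m(x,y)$, and call the order \emph{Mahonian} if
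\begin{equation*}
\sum_{x \in W/U} t^{\inv(x)}=P_W(t)/P_U(t).
\end{equation*}
Elements of the subring $Z^U=S \otimes_{S^W} S^U$ of $Z$ are constant on cosets, so we may evaluate them on $W/U$.

\begin{lemma} \label{tower}
Suppose that $W/U$ and $U$ have Mahonian orders. Choose a representative $g_x$ of each coset $x$, and order the elements $g_xu$ of $W$ lexicographically by $(x,u)$.
\begin{enumerate}
\item[(a)] This order on $W$ is Mahonian.
\item[(b)] Let $\eta_x \in Z^U$ be homogeneous of degree $\inv(x)$, and suppose that it vanishes at all $y<x$ but not at $x$. Let $\tilde\xi_u \in S \otimes S$ be a homogeneous lift of a Schubert class for $u \in U$. Then $\eta_x \cdot (g_x \otimes 1)(\tilde\xi_u)$ is a non-zero scalar multiple of a Schubert class for $g_xu$.
\end{enumerate}
\end{lemma}
\begin{proof}
The reflections that move $x$ contribute $\inv(x)$ to $\inv(g_xu)$. Those that fix $x$ have the form $g_xsg_x^{-1}$ with $s \in T \cap U$, and send $g_xu$ to $g_xsu$. Thus $\inv(g_xu)=\inv(x)+\inv(u)$, which proves (a).

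The element in (b) has degree $\inv(g_xu)$ and vanishes on all cosets before $x$. Its value at $g_xu'$ is $\eta_x(x) \, g_x(\tilde\xi_u(u'))$. This is zero for $u'<u$ and non-zero for $u'=u$. By Lemma \ref{divisibility} and a comparison of degrees, the latter value is a scalar multiple of $\pi_{g_xu}$.
\end{proof}

The next proposition recognizes, essentially from the degrees alone, that a coset graph is complete multipartite.

\begin{proposition} \label{multipartite}
Let $f \in S$ be homogeneous of degree $e>0$, and suppose that its stabilizer in $W$ is the reflection subgroup $U$. Let $b$ and $k$ be positive integers, and let $\zeta$ be a primitive $k$th root of unity. Assume that
\begin{enumerate}
\item[(i)] $P_W(t)/P_U(t)=[b]_{t^e} \, [k]_{t^{e(b-1)}}$;
\item[(ii)] $\zeta f$ lies in the orbit $Wf$;
\item[(iii)] no reflection sends $f$ to a multiple $\zeta^a f \neq f$.
\end{enumerate}
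Then we may write
\begin{equation*}
W/U=Wf=\{\zeta^i f_j \ | \ 0 \leq i<k, \ 1 \leq j \leq b\},
\end{equation*}
and the lexicographic order on the pairs $(i,j)$ is Mahonian. With $Y=1 \otimes f$, the elements
\begin{equation} \label{product formula}
\eta_{ij}=\prod_{a=0}^{i-1} \frac{\prod_{l=1}^b (Y-\zeta^a f_l \otimes 1)}{Y} \cdot \prod_{l=1}^{j-1} (Y-\zeta^i f_l \otimes 1)
\end{equation}
belong to $Z^U$ and satisfy the hypotheses of Lemma \ref{tower}(b).
\end{proposition}
\begin{proof}
Evaluating (i) at $t=1$ and comparing degrees gives
\begin{equation*}
|W/U|=bk \qquad \text{and} \qquad N_W-N_U=ek(b-1).
\end{equation*}
By (ii), the orbit splits into $b$ \emph{classes} $\{\zeta^i f_j \ | \ 0 \leq i<k\}$. By (iii) and conjugation, no edge joins two members of one class.

We claim that $m(g,g') \leq e$ for any two distinct members $g,g'$ of the orbit. Suppose that some reflection with mirror $H$ sends $g$ to $g'$. The reflections in $W_H$ that do so form a coset of the stabilizer of $g$ in $W_H$. Let $a_H$ be their number. By \eqref{local form}, $g$ lies in $S_H[\alpha_H^{a_H}]$, so $\alpha_H^{a_H}$ divides $g-g'$. Since $g-g'$ is non-zero of degree $e$, we obtain $m(g,g')=\sum_H a_H \leq e$.

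Each vertex has $k(b-1)$ possible neighbors and total weight $ek(b-1)$. Hence any two vertices in different classes are joined with weight exactly $e$. It follows that
\begin{equation*}
\inv(\zeta^i f_j)=e\bigl(i(b-1)+j-1\bigr),
\end{equation*}
and the order is Mahonian by (i).

To interpret \eqref{product formula}, we show that $G=f_1 \cdots f_b$ is $W$-invariant. A reflection $s$ permutes the classes. Suppose that the class of $g$ lies in a cycle of length $c$. Then $s^cg$ is in the class of $g$, and $s^c$ is a reflection or the identity, so $s^cg=g$. The part of $G$ coming from this cycle is a scalar multiple of $g \cdot sg \cdots s^{c-1}g$, which is fixed by $s$. Thus $G \in S^W$.

Put $h=G/f \in S^U$. Then $G \otimes 1=Y(1 \otimes h)$ in $Z^U$. The constant term of $\prod_l (Y-\zeta^a f_l \otimes 1)$, as a polynomial in $Y$, is $(-\zeta^a)^b G \otimes 1$. So this product is divisible by $Y$ in $Z^U$. The quotient has degree $e(b-1)$, and its value at $g \in Wf$ is $g^{-1}\prod_l (g-\zeta^a f_l)$. This vanishes exactly when $g=\zeta^af_l$ for some $l$. The stated properties of $\eta_{ij}$ follow.
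\end{proof}

In the coinvariant ring, the element \eqref{product formula} becomes
\begin{equation} \label{ordinary formula}
f^{j-1} \prod_{a=0}^{i-1} \bigl(f^{b-1}+(-\zeta^a)^b h\bigr).
\end{equation}
When $k=1$, conditions (ii) and (iii) hold automatically. This gives a useful special case.

\begin{corollary} \label{one degree}
Let $U$ be a reflection subgroup that is a maximal subgroup of $W$. Suppose that the degrees of $U$ are obtained from those of $W$ by changing just one of them. Then $W/U$ has a Mahonian order.
\end{corollary}
\begin{proof}
Suppose that the degree $d$ of $W$ is replaced by $e$. Then $d=eb$ with $b=|W:U|$, and $P_W/P_U=[b]_{t^e}$. As $\Hilb(S^U)=[b]_{t^e} \Hilb(S^W)$, there is an $f \in S^U$ of degree $e$ that is not $W$-invariant. By maximality its stabilizer is $U$. Now apply Proposition \ref{multipartite} with $k=1$.
\end{proof}

\section{Schubert bases for $G(r,p,n)$ and the exceptional groups.}

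We use the Shephard--Todd names for the irreducible groups. The degrees and the inclusions quoted below may be found in \cite[Chapters 6--8 and Appendix D]{LeTa} and \cite{Tay}.

\begin{theorem} \label{main theorem}
Let $W$ be a complex reflection group none of whose irreducible factors is $G_{16}$, $G_{32}$, $G_{33}$ or $G_{34}$. Then $W$ has a total order such that
\begin{equation*}
\sum_{w \in W} t^{|\{s \in T \, | \, sw<w\}|}=\prod_{i=1}^n \frac{1-t^{d_i}}{1-t}.
\end{equation*}
For this order, $S \otimes_{S^W} S$ and the coinvariant ring have bases of Schubert classes indexed by $W$, and all the conclusions of Corollary \ref{package} hold.
\end{theorem}
\begin{proof}
By Theorem \ref{criterion}, it suffices to construct a Mahonian order. The lexicographic product of Mahonian orders is Mahonian, so we may assume that $W$ is irreducible.

If $W$ is real, take any total order refining the Coxeter length. Then $\inv(w)=l(w)$, and \eqref{classical} applies. This covers $G_{23}$, $G_{28}$, $G_{30}$, $G_{35}$, $G_{36}$ and $G_{37}$.

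In the remaining cases we use induction on $|W|$ and Lemma \ref{tower}. We must give a proper reflection subgroup $U$, not involving the four excluded groups, such that $W/U$ has a Mahonian order.

\emph{The groups $G(r,p,n)$.} The degrees are $r,2r,\dots,(n-1)r$ and $nr/p$. If $p<r$, take $f=x_1 \cdots x_n$. Its stabilizer is $U=G(r,r,n)$, and Proposition \ref{multipartite} applies with $(e,b,k)=(n,r/p,1)$.

If $p=r$ and $n \geq 2$, take $f=x_n$. Its stabilizer is $U=G(r,r,n-1)$, and $P_W/P_U=[n]_t[r]_{t^{n-1}}$. The orbit of $f$ contains $\zeta f$ for every $r$th root of unity $\zeta$. A reflection either fixes $x_n$ or sends it to a multiple of another coordinate. So Proposition \ref{multipartite} applies with $(e,b,k)=(1,n,r)$.

\emph{The group $G_4$.} The degrees are $4,6$. Let $f$ be a non-zero linear form fixed by a reflection. Its stabilizer $U$ has order $3$, and
\begin{equation} \label{G4}
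P_W(t)/P_U(t)=[4]_t [2]_{t^3}.
\end{equation}
We have $-1 \in W$. All reflections have order $3$, so none sends $f$ to $-f$. Proposition \ref{multipartite} applies with $(e,b,k)=(1,4,2)$.

\emph{The group $G_{22}$.} The degrees are $12,20$, and $W$ is generated by the binary icosahedral group and the scalar $\sqrt{-1}$. Choose coordinates in which an element of order $10$ of the binary icosahedral group is diagonal, and put $f=x_1x_2$. The subgroup of $W$ preserving the pair of coordinate axes has order $40$. It is generated by $\sqrt{-1}$ and a binary dihedral group of order $20$, and it multiplies $f$ by $\pm 1$. Its diagonal elements are the products of a fourth root of unity with $\operatorname{diag}(\eta,\eta^{-1})$, where $\eta^{10}=1$, and none of these is a reflection. It contains ten antidiagonal reflections, all of which fix $f$.

These ten reflections generate the stabilizer $U=G(10,10,2)$ of $f$, with degrees $2,10$. Thus $P_W/P_U=[6]_{t^2}[2]_{t^{10}}$. The scalar $\sqrt{-1}$ sends $f$ to $-f$, and no reflection does so. Proposition \ref{multipartite} applies with $(e,b,k)=(2,6,2)$.

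\emph{The group $G_{27}$.} The degrees are $6,12,30$. The group contains $U=G_{23}$, the real group of type $H_3$, with degrees $2,6,10$. So $P_W/P_U=[6]_{t^2}[3]_{t^{10}}$. Let $f$ be the quadratic invariant of $U$. Since $U$ is a maximal finite subgroup of $O_3(\CC)$, it is the full stabilizer of $f$. The center of $W$ contains the cube roots of unity, which gives (ii) with $k=3$. All reflections have order $2$, which gives (iii). Proposition \ref{multipartite} applies with $(e,b,k)=(2,6,3)$.

\emph{The group $G_{25}$.} The degrees are $6,9,12$. Put $\omega=e^{2\pi \sqrt{-1}/3}$, and give $\CC^3$ its standard Hermitian form. The reflections of $W$ are the $24$ unitary reflections of order $3$ whose roots are the coordinate vectors and the vectors $(1,\omega^a,\omega^b)$. The vector $v=(0,1,-1)$ has stabilizer $U=G_4$. Its orbit consists of the $27$ cyclic permutations of the vectors $(0,\omega^a,-\omega^b)$, which are the vertices of the Hessian polyhedron \cite{Cox}. Taking inner products with $v$ splits the orbit into three points and three sets of size $8$:
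\begin{equation*}
v_j=\omega^j v \quad \text{and} \quad B_j=\{x \in Wv \ | \ \la x,v \ra=-\omega^j\}, \quad \text{for $j=0,1,2$.}
\end{equation*}
We determine the weights in the coset graph. The total weight at each vertex is $24-8=16$.

A unit root $\alpha$ that is not orthogonal to $v$ satisfies $|\la v,\alpha \ra|=1$. So each of the $16$ reflections $s$ that move $v$ satisfies
\begin{equation*}
\la sv,v \ra=2-(1-\omega^{\pm 1})=-\omega^{\mp 1}.
\end{equation*}
The vectors $sv$ are distinct, because $v-sv$ determines the mirror of $s$, and $W_H$ acts freely off $H$. Hence $v_0$ is joined with weight one to every point of $B_1 \cup B_2$, and to nothing else. Multiplying by powers of $\omega$, we see that the neighbors of $v_i$ are the points of the two sets $B_j$ with $j \neq i$.

A point of $B_j$ has non-zero projection to $v^\perp$, so its stabilizer in $U$ has order $1$ or $3$. As $|U|=24$ and $|B_j|=8$, the set $B_j$ is a single $U$-orbit. If $x$ and $sx$ are distinct points of $B_j$, then the root $x-sx$ is orthogonal to $v$, so $s \in U$. Thus the graph induced on $B_j$ is the coset graph considered in \eqref{G4}. It has weight $6$ at each vertex, and an order with generating function $Q(t)=[4]_t[2]_{t^3}$.

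For $i \neq j$, let $n_{ij}$ be the weight from a point of $B_i$ to the set $B_j$. It does not depend on the point, and $n_{ij}=n_{ji}$. For each $i$, the two numbers $n_{ij}$ add up to $16-6-2=8$. So all $n_{ij}$ equal $4$.

Now order the orbit as
\begin{equation*}
v_0<B_1<B_2<v_1<B_0<v_2,
\end{equation*}
using the order just described inside each $B_j$. The weights from a point of each of these six pieces to the earlier pieces are $0,1,5,8,9,16$. Since $tQ(t)=[9]_t-(1-t^4+t^8)$, the generating function of $\inv$ is
\begin{equation*}
1+t^8+t^{16}+(t+t^5+t^9)Q(t)=[9]_t[3]_{t^4}=P_W(t)/P_U(t).
\end{equation*}

\emph{The other twenty groups.} In each entry of the following table, the degrees of $U$ differ from those of $W$ in exactly one place.

\begin{center}
\small
\begin{tabular}{ll|ll|c}
$W$ & degrees & $U$ & degrees & $|W:U|$ \\ \hline
$G_5$ & $6,12$ & $G_4$ & $4,6$ & $3$ \\
$G_6$ & $4,12$ & $G_4$ & $4,6$ & $2$ \\
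$G_7$ & $12,12$ & $G_5$ & $6,12$ & $2$ \\
$G_8$ & $8,12$ & $G(4,1,2)$ & $4,8$ & $3$ \\
$G_9$ & $8,24$ & $G_8$ & $8,12$ & $2$ \\
$G_{10}$ & $12,24$ & $G_8$ & $8,12$ & $3$ \\
$G_{11}$ & $24,24$ & $G_{10}$ & $12,24$ & $2$ \\
$G_{12}$ & $6,8$ & $G(6,6,2)$ & $2,6$ & $4$ \\
$G_{13}$ & $8,12$ & $G_{12}$ & $6,8$ & $2$ \\
$G_{14}$ & $6,24$ & $G_{12}$ & $6,8$ & $3$ \\
$G_{15}$ & $12,24$ & $G_{14}$ & $6,24$ & $2$ \\
$G_{17}$ & $20,60$ & $G_{22}$ & $12,20$ & $5$ \\
$G_{18}$ & $30,60$ & $G_{20}$ & $12,30$ & $5$ \\
$G_{19}$ & $60,60$ & $G_{18}$ & $30,60$ & $2$ \\
$G_{20}$ & $12,30$ & $G_5$ & $6,12$ & $5$ \\
$G_{21}$ & $12,60$ & $G_{20}$ & $12,30$ & $2$ \\
$G_{24}$ & $4,6,14$ & $G(2,1,3)$ & $2,4,6$ & $7$ \\
$G_{26}$ & $6,12,18$ & $G_{25}$ & $6,9,12$ & $2$ \\
$G_{29}$ & $4,8,12,20$ & $G(4,4,4)$ & $4,4,8,12$ & $5$ \\
$G_{31}$ & $8,12,20,24$ & $G_{29}$ & $4,8,12,20$ & $6$
\end{tabular}
\end{center}

By Corollary \ref{one degree}, it remains to check that each $U$ is maximal. The index is prime except for $G_{12}$ and $G_{31}$. In these two groups the reflections form a single conjugacy class of involutions, so no subgroup of index $2$ contains a reflection. This settles $G_{12}$.

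Suppose that a subgroup $L$ of index $3$ in $G_{31}$ contained $G_{29}$. Each of the $60$ reflections would act on the three cosets of $L$ as a transposition, and so would fix exactly one coset. Then $L$ would contain only $20$ reflections, whereas $G_{29}$ contains $40$. This completes the proof.
\end{proof}

Apart from the real groups and the step from $G_4$ to $G_{25}$, every step of the proof uses Proposition \ref{multipartite}. In those steps Lemma \ref{tower}(b) and \eqref{product formula} give the Schubert classes explicitly. For example, let $f$ be the quadratic invariant of $H_3 \subset G_{27}$, and let $h$ be the polynomial of degree $10$ in \eqref{ordinary formula}. Up to scalars, a Schubert basis of the coinvariant ring of $G_{27}$ is then
\begin{equation*}
(f^5+h)^i f^j \, \overline{\xi}_u, \qquad 0 \leq i \leq 2, \quad 0 \leq j \leq 5, \quad u \in H_3,
\end{equation*}
where the polynomials $\overline{\xi}_u$ represent Schubert classes of $H_3$.

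For each of $G_{16}$, $G_{32}$, $G_{33}$ and $G_{34}$, Theorem \ref{criterion} turns the existence of a Schubert basis into a finite combinatorial question: is the bound \eqref{variance bound} attained? By condition (e), a Mahonian order restricts to a Mahonian order on every parabolic subgroup. Since $G_{33}$ is parabolic in $G_{34}$, a negative answer for $G_{33}$ would also settle $G_{34}$.

\end{document}
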